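\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\Count}{\EE\big\{\Tr\big[\chi_{[E-\epsilon,E+\epsilon]}(H_{\omega,L})\big]\big\}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Wegner estimate via plane waves]
{Wegner estimate for discrete alloy-type \\ models via plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Veseli\'c's Wegner estimate for alloy-type operators on
$\ell^2(\ZZ^d)$ with an arbitrary compactly supported single site potential and a
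coupling density of bounded variation. The coupling constants are shifted along a
single plane wave whose wavelength exceeds the size of the box. Nothing is
differentiated, and the only spectral input is the min-max principle. The resulting
constant is explicit. The same shift treats single site potentials of infinite range.
\end{abstract}

\maketitle

\section{Main results}

Let $H_\omega=H_0+V_\omega$ act in $\ell^2(\ZZ^d)$, where $H_0$ is any symmetric
operator and $V_\omega$ multiplies by the alloy-type potential
\[
V_\omega(x)=\sum_{k\in\ZZ^d}\omega_k\,u(x-k).
\]
The single site potential $u\in\ell^1(\ZZ^d;\RR)$ is not the zero function, and
$\rank u$ stands for the cardinality of its support. The coupling constants
$\omega_k$ are independent and have a common density $f$ whose total variation
$\|f\|_{BV}$ is finite. If $\rank u=\infty$, we also take $f$ compactly supported, so
that the series converges.

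For $L,n\in\NN=\{1,2,\dots\}$ put $\Lambda_L=\{0,\dots,L\}^d$ and
$\Lambda_{-n}=-\Lambda_n$. The compression of $H_\omega$ to $\ell^2(\Lambda_L)$ is a
Hermitian matrix $H_{\omega,L}$, and we work only with these matrices. Our aim is a
simple proof of the following theorem of Veseli\'c \cite[Theorem~1]{Veselic-10b}.

\begin{thm}\label{thm:main}
Let $\supp u\subset\Lambda_{-n}$. For all $L\in\NN$, $E\in\RR$ and $\epsilon>0$,
\[
\Count\le c_u\,\rank u\,\|f\|_{BV}\ \epsilon\,(L+n)^{d(n+1)},
\]
where one may take $c_u=4(\pi dn)^{dn}/\|u\|_\infty$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item The hypotheses and the bound are those of \cite{Veselic-10b}. In particular, $u$
may change sign, its mean $\bar u=\sum_k u(k)$ may vanish, and $E$ is unrestricted.
Using the smallest admissible $n$ gives a constant that depends on $u$ alone and
serves for all larger $n$ as well.
\item The formula for $c_u$ is a by-product of the proof. The constant in
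\cite{Veselic-10b} is inversely proportional to a non-vanishing moment of $u$, so it
diverges, for instance, when $\bar u$ tends to zero through non-zero values. The one
above is uniform in $u$ once $d$, $n$ and $\|u\|_\infty$ are fixed.
\item The complete proof is contained in Sections~\ref{s:abstract}
and~\ref{s:main}. The last two sections are complements.
\end{enumerate}
\end{rem}

Theorem~\ref{thm:main} comes from a bound in terms of the symbol
\[
s(\theta)=\sum_{k\in\ZZ^d}u(k)\,\ee^{-\ii k\cdot\theta},\qquad\theta\in\RR^d .
\]
A single long wavelength at which $s$ does not vanish is enough.

\begin{thm}\label{thm:symbol}
Let $\supp u\subset\Lambda_{-n}$ and $L\in\NN$. If $\|\theta\|_1\le1/L$ and
$s(\theta)\ne0$, then for all $E\in\RR$ and $\epsilon>0$,
\[
\Count\le\frac{4}{|s(\theta)|}\,\rank u\,\|f\|_{BV}\ \epsilon\,(L+n+1)^d .
\]
\end{thm}

If $\bar u\neq0$, the choice $\theta=0$ gives a bound linear in the volume, as in
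\cite[Corollary~4]{Veselic-10b}. For potentials of infinite range we have the following
result, in which $\|k\|$ denotes the sup-norm.

\begin{thm}\label{thm:long}
Let $D\in\NN_0$ and $\sum_k\|k\|^D|u(k)|<\infty$. Suppose that
$\sum_k k^\alpha u(k)\ne0$ for some $\alpha\in\NN_0^d$ with $\|\alpha\|_1\le D$. Then
there is a constant $C_u$, depending only on $u$, such that for all $L\in\NN$,
$E\in\RR$ and $\epsilon>0$,
\[
\Count\le C_u\,\min(L^d,\rank u)\,\|f\|_{BV}\ \epsilon\,L^{D+d}.
\]
\end{thm}

Up to the value of the constant, the case $D=0$ is \cite[Theorem~3]{Veselic-10b}. If $u$
decays exponentially, then $s$ is real analytic and not identically zero, so some
moment of $u$ is non-zero. We then obtain the power $L^{2d+D}$, as in
\cite[Theorem~6]{Veselic-10b} for $d=1$ and in \cite[Theorem~2.3]{LeonhardtPTV-15} for
all $d$.

We now compare our argument with earlier work. The plan of finding a positive linear
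combination of translates of $u$ goes back to
\cite{Veselic-02a,KostrykinV-06,Veselic-10a}. There it is carried out by inverting
Toeplitz or circulant matrices, under conditions on $s$ on the whole torus. The paper
\cite{Veselic-10b} dispenses with the inversion and proceeds in two steps. It first
shows that a positive combination implies a Wegner estimate, using a smooth switch
function, the Hellmann--Feynman formula, partial integration and the spectral shift
function. It then constructs a constant combination with monomial coefficients, by an
induction over the dimension that tracks root multiplicities in families of
polynomials.

Leonhardt, Peyerimhoff, Tautenhahn and Veseli\'c \cite{LeonhardtPTV-15} avoid this
induction. They read off the monomial from the partial derivatives of a generating
function of $d$ variables. Their Wegner bound carries an additional volume factor, but
their coefficients can be inserted in the first step of \cite{Veselic-10b}. This is the
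shortest earlier route to Theorem~\ref{thm:main} that we know of. The fractional moment
approach of Elgart, Shamis and Sodin \cite{ElgartSS-14} admits more general
distributions. It gives a H\"older estimate at large disorder, and so does not contain
Theorem~\ref{thm:main}.

We keep the two-step plan of \cite{Veselic-10b} and replace both arguments. The
constructions above make the combination exactly constant, which requires knowing how
$s$ vanishes at the origin. However, positivity on the box suffices. Since convolution
with $u$ maps each plane wave to a multiple of itself, any long wave with
$s(\theta)\neq0$ provides it, and no construction is needed. We have not found this
choice of coefficients in the literature. It only remains to see that $s$ is not too
small at all long wavelengths. This is an elementary case of Tur\'an's lemma
(see \cite{Nazarov-94}), which we prove by the standard device of annihilating all
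frequencies but one.

The statement of our first step, Lemma~\ref{l:abstract}, is essentially
\cite[Corollary~8]{Veselic-10b}. We prove it by applying a finite shift directly to the
eigenvalue counting function. Trading a shift of the energy for a shift of the
potential is Wegner's idea \cite{Wegner-81}. Finite shifts of the coupling constants,
performed one at a time, were used for monotone models by Stollmann \cite{Stollmann-00}
and by Hundertmark, Killip, Nakamura, Stollmann and Veseli\'c
\cite{HundertmarkKNSV-06}.

\section{An abstract Wegner estimate and the proof of Theorem \ref{thm:symbol}}
\label{s:abstract}

Fix $L$, $E$ and $\epsilon$, and put $r=\min\big((L+1)^d,\rank u\big)$.

\begin{lem}\label{l:abstract}
Let $\delta>0$, and let $a\colon\ZZ^d\to\RR$ be finitely supported with
$\sum_k a_k\,u(x-k)>\delta$ for all $x\in\Lambda_L$. Then
\[
\Count\le\frac{2\epsilon}{\delta}\,r\,\|f\|_{BV}\sum_k|a_k| .
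\]
\end{lem}

We use two textbook facts. First, if $A$ and $B$ are Hermitian matrices, their numbers
of eigenvalues in $(-\infty,E]$ differ by at most $\rank(A-B)$. Indeed, for $A$ this
number is the largest dimension of a subspace $U$ on which $A\le E$ as a quadratic
form, and then $B\le E$ on $U\cap\ker(A-B)$. Second,
\begin{equation}\label{e:bv}
\int_\RR|f(t+\tau)-f(t)|\,dt\le|\tau|\,\|f\|_{BV}\qquad(\tau\in\RR).
\end{equation}
To see this, bound the integrand by $|F(t+\tau)-F(t)|$, where the non-decreasing
function $F(t)$ is the variation of $f$ on $(-\infty,t]$.

\begin{proof}[Proof of Lemma \ref{l:abstract}]
Let $N(\omega)$ be the number of eigenvalues of $H_{\omega,L}$ in $(-\infty,E]$, and
put $b=(\epsilon/\delta)\,a$. Replacing $\omega$ by $\omega+b$ raises the potential by
more than $\epsilon$ at every point of $\Lambda_L$. By the min-max principle it raises
every eigenvalue by more than $\epsilon$. Likewise, replacing $\omega$ by $\omega-b$
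lowers every eigenvalue by more than $\epsilon$. Hence
\begin{equation}\label{e:shift}
\Tr\big[\chi_{[E-\epsilon,E+\epsilon]}(H_{\omega,L})\big]\le N(\omega-b)-N(\omega+b).
\end{equation}

Pass from $\omega-b$ to $\omega+b$ one coordinate at a time, so that the right side of
\eqref{e:shift} becomes a finite telescoping sum. In the term where coordinate $k$
moves, fix all $\omega_j$ with $j\neq k$. Then $N$ is a function of its $k$-th argument
$t$ only. Let $\phi(t)$ be this function minus its minimum. A change of $t$ perturbs
the matrix by a multiple of $\chi_{\Lambda_L}u(\cdot-k)$, which has rank at most $r$.
Thus $0\le\phi\le r$. By \eqref{e:bv}, the average of this term over $\omega_k$ is
\begin{align*}
\int\big(\phi(t-b_k)-\phi(t+b_k)\big)f(t)\,dt
&=\int\phi(t)\big(f(t+b_k)-f(t-b_k)\big)\,dt\\
&\le 2\,|b_k|\,r\,\|f\|_{BV}.
\end{align*}
Average over the other variables and sum over $k$.
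\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symbol}]
By the definition of the symbol,
$\sum_k\ee^{\ii k\cdot\theta}u(x-k)=s(\theta)\,\ee^{\ii x\cdot\theta}$. So the real
numbers $a_k=\re\big(\ee^{\ii k\cdot\theta}/s(\theta)\big)$ satisfy
$|a_k|\le1/|s(\theta)|$ and
\begin{equation}\label{e:cos}
\sum_{k\in\ZZ^d}a_k\,u(x-k)=\cos(x\cdot\theta)\ge\cos1>\tfrac12
\qquad(x\in\Lambda_L),
\end{equation}
because $|x\cdot\theta|\le L\|\theta\|_1\le1$. Only the $(L+n+1)^d$ sites
$k\in\Lambda_{L+n}$ contribute to these sums. Set $a_k=0$ at all other sites and apply
Lemma~\ref{l:abstract} with $\delta=1/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

It remains to choose $\theta$.

\begin{lem}\label{l:turan}
Let $\supp u\subset\Lambda_{-n}$ and $L\in\NN$. There is a $\theta$ with
$\|\theta\|_1\le1/L$ and $|s(\theta)|\ge\|u\|_\infty\,(\pi dnL)^{-dn}$.
\end{lem}

\begin{proof}
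Put $h=1/(dnL)$ and pick $y\in\Lambda_n$ with $|u(-y)|=\|u\|_\infty$. Consider the
polynomial
\[
q(z)=\prod_{j=1}^d\ \prod_{\substack{0\le l\le n\\ l\ne y_j}}\big(z_j-\ee^{\ii hl}\big)
=\sum_{m\in\Lambda_n}q_m z^m .
\]
It has $dn$ factors, so $\sum_m|q_m|\le2^{dn}$. For $\nu\in\Lambda_n$ write
$z(\nu)=(\ee^{\ii h\nu_1},\dots,\ee^{\ii h\nu_d})$. Then $q(z(\nu))=0$ unless $\nu=y$,
and $s(hm)=\sum_{\nu\in\Lambda_n}u(-\nu)\,z(\nu)^m$. Therefore
\[
\sum_{m\in\Lambda_n}q_m\,s(hm)=\sum_{\nu\in\Lambda_n}u(-\nu)\,q(z(\nu))
=u(-y)\,q(z(y)).
\]
Each factor of $q(z(y))$ has modulus $2\sin(h|y_j-l|/2)\ge2h/\pi$, since
$h\le h|y_j-l|\le1$. It follows that
\[
2^{dn}\max_{m\in\Lambda_n}|s(hm)|\ge\|u\|_\infty\,(2h/\pi)^{dn}.
\]
Take $\theta=hm$ for a maximising $m$, and note that $\|hm\|_1\le dnh=1/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
With this $\theta$, Theorem~\ref{thm:symbol} gives
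\[
\Count\le c_u\,\rank u\,\|f\|_{BV}\ \epsilon\,\big(L^n(L+n+1)\big)^d .
\]
Since $n\ge1$, we have $L(L+n+1)\le(L+n)^2$, and hence
$L^n(L+n+1)\le(L+n)^{n+1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:long}}

We use the same plane wave and cut it off further away from the box. After decreasing
$D$ we may assume that all moments of $u$ of order less than $D$ vanish. The symbol is
of class $C^D$, and its partial derivatives at $0$ are the moments of $u$, up to factors
of modulus one. Hence $s(\theta)=T(\theta)+o(\|\theta\|^D)$ as $\theta\to0$, where
$T\not\equiv0$ is a homogeneous polynomial of degree $D$. Take $\eta\in\RR^d$ with
$T(\eta)\ne0$ and replace it by a sufficiently small positive multiple. Then
$\|\eta\|_1\le1$, and there is a $\gamma>0$ such that
\[
|s(\eta/L)|\ge\gamma L^{-D}\qquad\text{for all }L\in\NN .
\]
Choose $K\in\NN$ with $\sum_{\|y\|>K}\|y\|^D|u(y)|\le\gamma/4$. The quantities $\eta$,
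$\gamma$ and $K$ depend only on $u$.

Given $L$, put $\theta=\eta/L$. Let $a_k=\re\big(\ee^{\ii k\cdot\theta}/s(\theta)\big)$
for $\|k\|\le(K+1)L$, and $a_k=0$ otherwise. The identity \eqref{e:cos} holds for the
full plane wave, since $u\in\ell^1$. For $x\in\Lambda_L$, every omitted $k$ satisfies
$\|x-k\|>KL$. The cut-off therefore changes the sum by at most
\[
\frac1{|s(\theta)|}\sum_{\|y\|>KL}|u(y)|
\le\frac{L^{-D}}{|s(\theta)|}\sum_{\|y\|>K}\|y\|^D|u(y)|\le\frac14 .
\]
So Lemma~\ref{l:abstract} applies with $\delta=1/4$. Finally,
$\sum_k|a_k|\le(2K+3)^dL^{D+d}/\gamma$ and $r\le2^d\min(L^d,\rank u)$. This proves the
theorem with $C_u=8(4K+6)^d/\gamma$. \qed

\section{Discussion: The power of the length scale}

The factor $L^{dn}$ in Lemma~\ref{l:turan} reflects a real effect. As long as the
constant is independent of $H_0$, the exponent $dn+d$ in Theorem~\ref{thm:main} cannot
be lowered beyond $dn+d/2$.

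To see this, let $u$ have the symbol $\prod_{j=1}^d(1-\ee^{\ii\theta_j})^n$ and let $f$
have finite variance. Fix a non-negative $g\in C_c^\infty((0,1)^d)$ with
$g\not\equiv0$. For large $L$ let $w$ be the multiple of $x\mapsto g(x/L)$ with
$\sum_x w(x)=1$. Let $P$ be the orthogonal projection onto $\sqrt w$, and take
$H_0=\lambda(1-P)$. As $\lambda\to\infty$, the lowest eigenvalue of $H_{\omega,L}$
converges for each $\omega$ to
\[
X=\langle\sqrt w,V_\omega\sqrt w\rangle=\sum_{k\in\Lambda_{L+n}}\omega_k\sum_x w(x)\,u(x-k).
\]
The inner sum is a finite difference of $w$ of order $dn$, so it is $O(L^{-d-dn})$
uniformly in $k$. Hence $X$ has standard deviation at most $CL^{-dn-d/2}$, with $C>0$
independent of $L$. For $E=\EE X$ and $\epsilon=2CL^{-dn-d/2}$, Chebyshev's inequality
gives $\PP\{|X-E|<\epsilon\}\ge3/4$. By Fatou's lemma, for large $\lambda$,
\[
\Count\ge\frac12=\frac{\epsilon\,L^{dn+d/2}}{4C}.
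\]
In this example $H_0$ depends on $L$, so it says nothing about the best exponent for
the discrete Laplacian.

\begin{thebibliography}{10}

\bibitem{ElgartSS-14}
A.~Elgart, M.~Shamis, and S.~Sodin.
\newblock Localisation for non-monotone Schr\"odinger operators.
\newblock {\em J. Eur. Math. Soc.}, 16:909--924, 2014. arXiv:1201.2211.

\bibitem{HundertmarkKNSV-06}
D.~Hundertmark, R.~Killip, S.~Nakamura, P.~Stollmann, and I.~Veseli\'c.
\newblock Bounds on the spectral shift function and the density of states.
\newblock {\em Comm. Math. Phys.}, 262:489--503, 2006. arXiv:math-ph/0412078.

\bibitem{KostrykinV-06}
V.~Kostrykin and I.~Veseli\'c.
\newblock On the Lipschitz continuity of the integrated density of states for
sign-indefinite potentials.
\newblock {\em Math. Z.}, 252:367--392, 2006.

\bibitem{LeonhardtPTV-15}
K.~Leonhardt, N.~Peyerimhoff, M.~Tautenhahn, and I.~Veseli\'c.
\newblock Wegner estimate and localization for alloy-type models with sign-changing
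exponentially decaying single-site potentials.
\newblock {\em Rev. Math. Phys.}, 27:1550007, 2015. arXiv:1309.0109.

\bibitem{Nazarov-94}
F.~L. Nazarov.
\newblock Local estimates for exponential polynomials and their applications to
inequalities of the uncertainty principle type.
\newblock {\em St. Petersburg Math. J.}, 5:663--717, 1994.

\bibitem{Stollmann-00}
P.~Stollmann.
\newblock Wegner estimates and localization for continuum Anderson models with some
singular distributions.
\newblock {\em Arch. Math. (Basel)}, 75:307--311, 2000.

\bibitem{Veselic-02a}
I.~Veseli\'c.
\newblock Wegner estimate and the density of states of some indefinite alloy type
Schr\"odinger operators.
\newblock {\em Lett. Math. Phys.}, 59:199--214, 2002.

\bibitem{Veselic-10a}
I.~Veseli\'c.
\newblock Wegner estimates for sign-changing single site potentials.
\newblock {\em Math. Phys. Anal. Geom.}, 13:299--313, 2010. arXiv:0806.0482.

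\bibitem{Veselic-10b}
I.~Veseli\'c.
\newblock Wegner estimate for discrete alloy-type models.
\newblock {\em Ann. Henri Poincar\'e}, 11:991--1005, 2010.
Statement numbers refer to arXiv:1006.4995.

\bibitem{Wegner-81}
F.~Wegner.
\newblock Bounds on the density of states in disordered systems.
\newblock {\em Z. Phys. B}, 44:9--15, 1981.

\end{thebibliography}

\end{document}
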